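\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[On finite $W$-algebras in the regular case]{On the Poletaeva--Serganova theorem for finite $W$-algebras in the regular case}
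\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The finite $W$-algebra $W_\chi$ is the endomorphism algebra of a module $Q_\chi$ built from a Lie algebra $\g$ and a nilpotent $\chi\in\g^*$. For reductive $\g$ and regular $\chi$, B.~Kostant \cite{Ko} identified $W_\chi$ with the center of $U(\g)$. For Lie superalgebras $W_\chi$ is no longer commutative. Nevertheless, J.~Brown, J.~Brundan and S.~Goodwin \cite{BBG} found that for $\mathfrak{gl}(m|n)$ and regular $\chi$ its simple modules have finite dimension.

E.~Poletaeva and V.~Serganova \cite{PS1} discovered what replaces commutativity. Their theorem concerns regular $\chi$, with $\g$ basic classical or $Q(n)$. It says that $W_\chi$ satisfies the Amitsur--Levitzki identity of degree $2^{k+1}$ for an explicit $k$, and that its simple modules have dimension at most $2^{k+1}$. Their proof embeds $W_\chi$ in a similar algebra for a Levi subalgebra, by degenerating $\chi$ and using typical central characters of parabolically induced modules. The Levi subalgebra is chosen case by case, and the algebras for $\mathfrak{osp}(1|2)$ and $\mathfrak{sl}(1|2)$ are then computed by generators and relations. For $Q(n)$ they also found the generators and the center of $W_\chi$, and showed that it is a quotient of M.~Nazarov's super-Yangian of $Q(1)$ \cite{N}.

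Parts of this picture have since been reached in other ways. For basic $\g$, S.~Nakatsuka \cite{Na} proved the injectivity of the closely related Miura map, using unipotent supergroups and Slodowy slices. C.-W.~Chen and S.-J.~Cheng \cite{CC} obtained finite-dimensionality in a quasi-reductive setting from an equivalence of Skryabin type. The Yangian theorem was extended in \cite{PS2} with the help of the comultiplication, the embedding from \cite{PS1}, and results of M.~Nazarov and A.~Sergeev \cite{NS}; see \cite{CH} for a recent account.

Our main purpose is to give a short proof of the Poletaeva--Serganova theorem, with the same $k$ (Theorem \ref{main}). The module $Q_\chi$ is free of finite rank over the enveloping algebra of a Borel subalgebra $\fb=\h\oplus\n$. Hence $W_\chi$ consists of matrices over $U(\fb)$. These matrices commute with the matrix of one Casimir element, and we show that this forces them to be determined by their reductions modulo $\n$ (Theorem \ref{HC}). The embedding uses only the PBW theorem and a dimension count. No Levi subalgebras, central characters, slices or structure theory of $W_\chi$ are needed. The whole proof is in Section \ref{secAL}.

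The later sections reprove the results on $Q(n)$ listed in the introduction of \cite{PS1}. A sum over walks gives the generators of $W_\chi$ and its associated graded algebra (Theorem \ref{gen}). One application of the Leibniz rule gives all the Yangian relations (Theorem \ref{Yan}). We finish with the commuting generators and the center (Theorems \ref{newgen} and \ref{center}). All these statements are due to Poletaeva and Serganova, and none of their lemmas is assumed.

Several ideas are borrowed. The principle that an operator commuting with a Laplacian is determined by its constant term is classical in the theory of the quantum Toda lattice; see R.~Goodman and N.~Wallach \cite{GW}. We apply it to matrices. The resulting representations are Whittaker coinvariants of Verma modules, which Brundan and Goodwin \cite{BG} studied for $\mathfrak{gl}(m|n)$. Lemma \ref{PBW} is A.~Premet's leading term argument \cite{Pr}, which is used in \cite{PS1} as well. The choice of generators, and the reduction to $Q(2)$ in Section \ref{secfurther}, follow \cite{PS1}.

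\section{Preliminaries on finite $W$-algebras}

\subsection{Definitions}
We work over $\C$. Throughout, $\g$ is either $Q(n)$ or a basic classical Lie superalgebra; we count $\mathfrak{gl}(m|n)$ and the exceptional algebras as basic. Brackets and centers are taken in the super sense.

Let $\chi\in\g_{\bar0}^*\subset\g^*$ be nilpotent, and let $\g^\chi$ be the kernel of the form $\chi([\cdot,\cdot])$. We assume that $\chi$ is \emph{regular}, that is, $\dim\g^\chi_{\bar0}=\operatorname{rank}\g_{\bar0}$. Fix a Cartan subalgebra $\ft\subset\g_{\bar0}$ and $h\in\ft$ such that $\ad h$ defines a \emph{good} grading $\g=\bigoplus_{j\in\Z}\g_j$. This means that $\chi$ is supported on $\g_{-2}$ and $\g^\chi\subset\g_{\geq0}$. Take any maximal isotropic graded subspace $\fl\subset\g_{-1}$ and put $\m=\g_{\leq-2}\oplus\fl$. Let
$$\pi:U(\g)\longrightarrow Q_\chi=U(\g)\Big/\sum_{y\in\m}U(\g)(y-\chi(y))$$
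be the projection. Then
$$W_\chi=\{w\in Q_\chi\mid yw=\chi(y)w\ \text{ for all }y\in\m\}.$$
For $\pi(v)\in W_\chi$, the rule $\pi(u)\pi(v)=\pi(uv)$ defines both the product of $W_\chi$ and a right action of $W_\chi$ on $Q_\chi$. This action commutes with $U(\g)$, and it is faithful because $\pi(1)w=w$.

We set
\begin{equation}\label{k}
k=\big\lceil\tfrac12\dim\g^\chi_{\bar1}\big\rceil\ \text{ for basic }\g,\qquad k=\lfloor n/2\rfloor\ \text{ for }Q(n).
\end{equation}

\begin{remark}
This is the constant of \cite[Section 3.2]{PS1}. Indeed, for basic $\g$ the dimension of $\g^\chi_{\bar1}$ is the number of summands of $\g_{\bar1}$ under a principal $\mathfrak{sl}(2)\subset\g_{\bar0}$. By the Clebsch--Gordan rule it equals $2\min(m,n)$ for $\mathfrak{gl}(m|n)$ and its simple subquotient, $\min(2m+1,2n)$ for $\mathfrak{osp}(2m+1|2n)$, $\min(2m,2n+1)$ for $\mathfrak{osp}(2m|2n)$, and $3,2,3$ for $D(2,1;a),G_3,F_4$. In terms of the defect $d$ it is $2d$ or $2d+1$, so that $k=d$ or $d+1$ respectively.
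\end{remark}

\subsection{The superalgebra $Q(n)$}\label{queer}
This superalgebra consists of the block matrices $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ in $\mathfrak{gl}(n|n)$. Let $e_{ij}$ and $f_{ij}$ be the even and odd elements given by the matrix units in $A$ and in $B$. We make the standard choices
$$\chi(e_{ij})=\delta_{i,j+1},\qquad\chi(f_{ij})=0,\qquad e_{ij},f_{ij}\in\g_{2(j-i)}.$$
Thus $\m$ is the strictly lower triangular part of $\g$. The diagonal part $\h$ has the basis $x_i=e_{ii}$, $\xi_i=(-1)^{i-1}f_{ii}$. The $\xi_i$ anticommute and $\xi_i^2=x_i$, so $U(\h)$ is a Clifford algebra over $R=S(\ft)=\C[x_1,\dots,x_n]$. Its center is $R$, since $\ad\xi_i$ acts on ordered monomials as $2x_i\,\partial/\partial\xi_i$.

Consider $E=(e_{ij})$ and $F=(f_{ij})$ as matrices over $U(\g)$, multiplied without signs. Let $\sigma$ be the parity automorphism, acting on matrices entrywise. Put
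$$A_s=E+(-1)^sF,\qquad X^{(m)}=A_{m-1}\cdots A_1A_0,\qquad X^{(0)}=1,$$
and $X^{(m)}=0$ for $m<0$. The even and odd parts of $X^{(m)}_{ij}$ are Sergeev's elements $e^{(m)}_{ij}$ and $f^{(m)}_{ij}$. His commutation relations \cite{S} read
\begin{equation}\label{Ser}
\begin{aligned}
{}[e_{ij},X^{(m)}_{st}]&=\delta_{js}X^{(m)}_{it}-\delta_{it}X^{(m)}_{sj},\\
[f_{ij},X^{(m)}_{st}]&=(-1)^{m+1}\delta_{js}X^{(m)}_{it}+\delta_{it}\,\sigma(X^{(m)}_{sj}).
\end{aligned}
\end{equation}
They follow by induction on $m$ from $[e_{ij},A_m]=KA_m-A_mK$ and $[f_{ij},A_m]=(-1)^m(KA_m+\sigma(A_m)K)$, where $K$ is the matrix unit in position $(j,i)$. In particular, $\sum_ie^{(3)}_{ii}$ is central.

\section{The Amitsur--Levitzki identity}\label{secAL}

\subsection{A matrix Harish-Chandra homomorphism}
Choose $h'\in\ft$ on which every root takes a nonzero integer value, and let $h_0=Lh+h'$ for a large integer $L$. The negative, zero and positive eigenvalues of $\ad h_0$ give a triangular decomposition $\g=\n^-\oplus\h\oplus\n$ with $\m\subset\n^-$. For basic $\g$ we have $\h=\ft$. Put $\fb=\h\oplus\n$. We grade $U(\fb)$ by $\ad h_0$. Its part of degree zero is $U(\h)$, and its part of positive degree is $\n U(\fb)$.

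\begin{lemma}\label{free}
$Q_\chi$ is a free $U(\fb)$-module of rank $N$, where $N=2^k$ for basic $\g$ and $N=1$ for $Q(n)$.
\end{lemma}

\begin{proof}
For $Q(n)$ we have $\m=\n^-$, and the PBW theorem applies. For basic $\g$, by the same theorem, it suffices to show that $\dim\n^-/\m=(0|k)$. The even form $\chi([\cdot,\cdot])$ is nondegenerate on $\g/\g^\chi$ and pairs degree $j$ with degree $-2-j$. Hence in each parity $\ve$
$$\dim\m_\ve=\big\lfloor\tfrac12(\dim\g_\ve-\dim\g^\chi_\ve)\big\rfloor,\qquad\text{whereas}\qquad\dim\n^-_\ve=\tfrac12(\dim\g_\ve-\dim\h_\ve).$$
The difference is $0$ in the even part by regularity, and $k$ in the odd part by \eqref{k}.
\end{proof}

\begin{lemma}\label{Cas}
There are an even central $\Omega\in U(\g)$ and $\omega\in S(\ft)$ such that $\Omega-\omega\in\n U(\g)$ and the centralizer of $\omega$ in $U(\fb)$ is $U(\h)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the quadratic Casimir element for basic $\g$, and $\sum_ie^{(3)}_{ii}$ for $Q(n)$. Having weight zero, $\Omega$ lies in $U(\h)\oplus\n U(\g)$. Both summands are $\ad\h$-stable, so its first component $\omega$ lies in the center $S(\ft)$ of $U(\h)$. View $\omega$ as a polynomial in $\lambda\in\ft^*$. Setting $\n$ and $\n^-$ to zero in the symbol of $\Omega$, we see that the top term of $\omega$ is $(\lambda|\lambda)$ or $\sum_i\lambda_i^3$. In both cases its derivative along any $\mu\neq0$ is nonzero. Thus $\omega(\lambda+\mu)-\omega(\lambda)$ is a nonzero polynomial.

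If $0\ne u\in U(\fb)$ has weight $\mu\neq0$, then
$$\omega u-u\omega=u\cdot\big(\omega(\lambda+\mu)-\omega(\lambda)\big)\neq0,$$
because $U(\fb)$ is a free right $S(\ft)$-module. Since $\ad\omega$ preserves weight spaces, its kernel is the zero weight space $U(\h)$.
\end{proof}

Fix a basis $q_1,\dots,q_N$ of $Q_\chi$ over $U(\fb)$. The formula $q_iw=\sum_jM(w)_{ij}q_j$ defines an injective algebra homomorphism $M:W_\chi\to\Mat_N(U(\fb))$. Let $\vartheta(w)$ be the component of degree zero of $M(w)$.

\begin{theorem}\label{HC}
The map $\vartheta$ embeds the algebra $W_\chi$ in $\Mat_N(U(\h))$.
\end{theorem}

\begin{proof}
All degrees are nonnegative, so $\vartheta$ is a homomorphism. We have $q_i\pi(\Omega)=\Omega q_i\in\omega q_i+\n Q_\chi$, whence $\vartheta(\pi(\Omega))=\omega\cdot1$. Let $w\neq0$, and let $B$ be the nonzero component of $M(w)$ of lowest degree. The matrices $M(w)$ and $M(\pi(\Omega))$ commute. Comparing the terms of lowest degree gives $\omega B=B\omega$. By Lemma \ref{Cas} the entries of $B$ lie in $U(\h)$. Therefore $\vartheta(w)=B\neq0$.
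\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\g$ be basic classical or $Q(n)$, let $\chi$ be regular, and let $k$ be given by \eqref{k}.

{\rm(a)} For all $u_1,\dots,u_{2^{k+1}}\in W_\chi$,
$$\sum_{\nu\in S_{2^{k+1}}}\sgn(\nu)\,u_{\nu(1)}\cdots u_{\nu(2^{k+1})}=0.$$

{\rm(b)} A simple $\Z_2$-graded $W_\chi$-module has dimension at most $2^{k+1}$.
\end{theorem}

\begin{proof}
Put $r=2^k$. The Amitsur--Levitzki theorem \cite{AL} says that the identity in (a) holds in $\Mat_r(C)$ for every commutative ring $C$. For basic $\g$, Theorem \ref{HC} embeds $W_\chi$ in $\Mat_r(S(\ft))$. For $Q(n)$ it embeds $W_\chi$ in $U(\h)\subset\mathbb K\otimes_RU(\h)$, where $\mathbb K$ is an algebraic closure of the fraction field of $R$. This is the Clifford algebra of a nondegenerate form in $n$ variables, so it is $\Mat_r(\mathbb K)$ or $\Mat_r(\mathbb K\times\mathbb K)$. This proves (a).

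Part (b) follows in the usual way. Let $V$ be a simple ungraded module. As $W_\chi$ has countable dimension, the endomorphisms of $V$ are scalars. Suppose that $\dim V>r$. By the density theorem, some $u_1,\dots,u_{2r}$ act on a subspace of dimension $r+1$ as the matrix units $E_{11},E_{12},E_{22},\dots,E_{rr},E_{r,r+1}$. The sum in (a) then acts there as $E_{1,r+1}\ne0$, which is impossible. Finally, a graded simple module is either simple as an ungraded module or the sum of two simple ungraded modules exchanged by the parity operator.
\end{proof}

\begin{remark}
The theorem also holds for $\mathfrak{sl}(n|n)$, with $k=n$, since its $W$-algebra is a subalgebra of the one for $\mathfrak{gl}(n|n)$.
\end{remark}

\section{Generators of $W_\chi$ for $Q(n)$}

From now on $\g=Q(n)$. Taking $q_1=\pi(1)$, we identify $Q_\chi$ with $U(\fb)$. Then $W_\chi$ is a subalgebra of $U(\fb)$, and $\vartheta$ is the restriction of the projection $U(\fb)\to U(\h)$. An element of $\g$ lies in $\g^\chi$ exactly when its block $A$ commutes, and its block $B$ anticommutes, with the upper nilpotent Jordan block. So $\g^\chi$ has the basis
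$$J_r=\sum_ie_{i,i+r},\qquad H_r=\sum_i(-1)^{i+r-1}f_{i,i+r}\qquad(0\leq r<n).$$

We normalize the Kazhdan filtration by $\deg e_{ij}=\deg f_{ij}=j-i+1$. For $0\neq w\in U(\fb)$, take its symbol in $\Gr_KU(\fb)=S(\fb)$, and let $P(w)$ be the part of this symbol of smallest polynomial degree.

\begin{lemma}\label{PBW}
Let $Y_1,\dots,Y_{2n}\in W_\chi$ be even or odd elements such that the $P(Y_i)$ form a basis of $\g^\chi$. Then the ordered monomials in the $Y_i$, with no odd factor repeated, form a basis of $W_\chi$, and $\Gr_KW_\chi\simeq S(\g^\chi)$.
\end{lemma}

\begin{proof}
We first show that $P(w)\in S(\g^\chi)$ for $0\ne w\in W_\chi$. The map $\Gr_K\pi:S(\g)\to S(\fb)$ is the homomorphism equal to the identity on $\fb$ and to $\chi$ on $\m$. For a basis element $y\in\m$ we have $(y-\chi(y))\pi(u)=\pi([y,u])$. Hence the symbol of $w$ is killed by the superderivation of $S(\fb)$ that sends $x\in\fb$ to $\pi([y,x])\in\fb\oplus\C$. This is the sum of a superderivation preserving polynomial degree and of $\partial_y:x\mapsto\chi([y,x])$, which lowers it. So $\partial_yP(w)=0$. Since $\chi([\fb,\fb])=0$, the common kernel of the $\partial_y$ on $\fb$ is $\g^\chi$. Thus the $\partial_y$ span the partial derivatives in a set of variables complementary to $\g^\chi$, and $P(w)\in S(\g^\chi)$.

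We can therefore cancel $P(w)$ by subtracting monomials in the $Y_i$ of the same Kazhdan degree as $w$. This either lowers the Kazhdan degree or raises the polynomial degree of $P(w)$. The latter never exceeds the former, so the process ends, and the monomials span $W_\chi$. Their symbols are linearly independent, because their lowest parts are. Hence the symbols of the $Y_i$ freely generate the supercommutative algebra $\Gr_KW_\chi$.
\end{proof}

By \eqref{Ser}, the corner entries $X^{(m)}_{n1}$ lie in $U(\g)^{\ad\m}$, and $\pi$ maps this algebra homomorphically to $W_\chi$. For $r\in\Z$ put
$$w_r=\pi(X^{(n-1+r)}_{n1})=a_r+b_r,\qquad a_r=\pi(e^{(n-1+r)}_{n1}),\quad b_r=\pi(f^{(n-1+r)}_{n1}).$$

\begin{theorem}\label{gen}
We have $w_r=0$ for $r<0$ and $w_0=1$. For $1\leq r\leq n$ we have $P(a_r)=J_{r-1}$ and $P(b_r)=H_{r-1}$. Consequently $a_1,\dots,a_n,b_1,\dots,b_n$ generate $W_\chi$, and $\Gr_KW_\chi\simeq S(\g^\chi)$.
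\end{theorem}

\begin{proof}
In $X^{(m+1)}_{i1}=\sum_j(e_{ij}+(-1)^mf_{ij})X^{(m)}_{j1}$, move $e_{ij}$ and $f_{ij}$ to the right whenever $j<i$. By \eqref{Ser} the two commutator terms are $X^{(m)}_{i1}$ and $-X^{(m)}_{i1}$, and they cancel. Therefore, with $X^{(m)}_{01}=0$,
$$\pi(X^{(m+1)}_{i1})=\pi(X^{(m)}_{i-1,1})+\sum_{j\geq i}(e_{ij}+(-1)^mf_{ij})\,\pi(X^{(m)}_{j1}).$$
So $w_r$ is a sum over walks from $1$ to $n$ in $\{1,\dots,n\}$ with $n-1+r$ steps. Step number $m=0,1,\dots$ is either a \emph{climb} $j\to j+1$, with label $1$, or a \emph{jump} $j\to i\leq j$, with label $e_{ij}+(-1)^mf_{ij}$. A walk contributes the product of its labels, written from right to left.

There are no walks for $r<0$, and for $r=0$ there is only the walk without jumps. The label of any step $j\to i$ has Kazhdan degree $j-i+1$, so every walk has total degree $r$. The linear terms come from walks with a single jump. Such a jump goes from some $j$ to $j-r+1$ and is step number $j-1$. These terms add up to $J_{r-1}+H_{r-1}$. Now apply Lemma \ref{PBW}.
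\end{proof}

Only walks whose jumps are all loops $i\to i$ survive under $\vartheta$. If the $s$-th loop is at $i_s$, it is step number $i_s+s-2$. Hence
\begin{equation}\label{image}
\vartheta(w_r)=\sum_{i_1\leq\dots\leq i_r}(x_{i_r}+(-1)^{r-1}\xi_{i_r})\cdots(x_{i_2}-\xi_{i_2})(x_{i_1}+\xi_{i_1}).
\end{equation}

\section{The super-Yangian of $Q(1)$}

Let the indices $i,j,k,l$ run through $\pm1$, with $p(1)=0$ and $p(-1)=1$. The superalgebra $Y(Q(1))$ of \cite{N} is generated by the coefficients of the series $T_{ij}(u)=\delta_{ij}+\sum_{r\geq1}T^{(r)}_{ij}u^{-r}$, of parity $p(i)+p(j)$. The relations are $T_{ij}(-u)=T_{-i,-j}(u)$ and
\begin{multline*}
(-1)^{p(i)p(k)+p(i)p(l)+p(k)p(l)}(u^2-v^2)[T_{ij}(u),T_{kl}(v)]\\
=(u+v)\big(T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u)\big)\\
-(-1)^{p(k)+p(l)}(u-v)\big(T_{-k,j}(u)T_{-i,l}(v)-T_{k,-j}(v)T_{i,-l}(u)\big).
\end{multline*}

We first put them in a compact form. Changing the signs of $(i,j,u)$, or of $(k,l,v)$, gives an equivalent relation, so we may take $j=l=1$. Put $T(u)=T_{11}(u)+T_{-1,1}(u)$ and $\ve=p(k)$. For any element $x$, write $x^{[\ve]}$ for its part of parity $\ve$, and set
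$$x'=\sigma^\ve(x),\qquad\tau(x)=(-1)^\ve\sigma(x)=x^{[\ve]}-x^{[1-\ve]}.$$
The relations for $i=1$ and $i=-1$ are, up to sign, the two parity components of
\begin{multline}\label{series}
(u^2-v^2)[T(u),T^{[\ve]}(v)]=(u+v)\big(T^{[\ve]}(u)T'(v)-T^{[\ve]}(v)T'(u)\big)\\
-(u-v)\big(T^{[1-\ve]}(u)T'(v)-T^{[1-\ve]}(-v)T'(-u)\big).
\end{multline}
Write $T(u)=\sum_rt_r(-u)^{-r}$ and take the coefficient of $(-u)^{1-m}(-v)^{1-r}$. The defining relations become: $t_r=0$ for $r<0$, $t_0=1$, and
\begin{multline}\label{rel}
[t_{m+1},t^{[\ve]}_{r-1}]-[t_{m-1},t^{[\ve]}_{r+1}]\\
=\tau^{m+r-1}(t_r)\,t'_{m-1}+\tau^{m+r}(t_{r-1})\,t'_m-t_{m-1}t'_r-\tau(t_m)\,t'_{r-1}
\end{multline}
for all $m,r\in\Z$ and $\ve=0,1$.

The next lemma is a special case of a commutation formula in \cite{NS}. We prove it directly.

\begin{lemma}\label{corner}
The elements $t_m=X^{(m)}_{n1}$ of $U(Q(n))$ satisfy \eqref{rel}.
\end{lemma}

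\begin{proof}
Let $m,r\geq0$. Apply $D=[\,\cdot\,,t_r^{[\ve]}]$ to matrices entrywise; it obeys the Leibniz rule $D(xy)=xD(y)+D(x)y'$. If $K$ is the matrix unit in position $(1,n)$, then \eqref{Ser} gives
$$D(A_s)=\tau^{s+r+1}(X^{(r)})\,K-K\,\tau^{s+\ve}(X^{(r)}).$$
Differentiate $X^{(m)}=A_{m-1}\cdots A_0$ and use $\sigma^j(X^{(i)})X^{(j)}=X^{(i+j)}$. We obtain
\begin{align*}
D(X^{(m)})&=\sum_{s=0}^{m-1}\sigma^{s+1}(X^{(m-1-s)})\,D(A_s)\,(X^{(s)})'\\
&=\sum_{s=0}^{m-1}\Big(\tau^{s+r+1}(X^{(m+r-1-s)})K(X^{(s)})'-\tau^{s+1}(X^{(m-1-s)})K(X^{(r+s)})'\Big).
\end{align*}
For any matrices $B,C$ we have $(BKC)_{n1}=B_{n1}C_{n1}$. Hence
$$[t_m,t_r^{[\ve]}]=\Big(\sum_{j<m}-\sum_{i<m}\Big)\tau^{m+i}(t_i)\,t'_j,$$
where both sums are over integers $i,j$ with $i+j=m+r-1$. This remains true if $m<0$ or $r<0$, when both sides vanish. Now subtract the formula for $(m-1,r+1)$ from the one for $(m+1,r-1)$. The summands are the same in both. What remains is $j=m-1,m$ in the first sum and $i=m-1,m$ in the second, and this is \eqref{rel}.
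\end{proof}

\begin{theorem}\label{Yan}
The assignment
$$T^{(r)}_{11}\mapsto(-1)^r\pi(e^{(n+r-1)}_{n1}),\qquad T^{(r)}_{-1,1}\mapsto(-1)^r\pi(f^{(n+r-1)}_{n1})\qquad(r\geq1)$$
extends to a homomorphism of $Y(Q(1))$ onto $W_\chi$.
\end{theorem}

\begin{proof}
The assignment is $t_r\mapsto w_r$. The signs in \eqref{rel} do not change when $n-1$ is added to both $m$ and $r$. So Lemma \ref{corner} shows, after applying $\pi$, that the $w_r$ satisfy \eqref{rel}. The remaining relations and surjectivity are given by Theorem \ref{gen}.
\end{proof}

\begin{corollary}\label{commute}
If $i+j$ is even, then $[a_i,a_j]=0$.
\end{corollary}

\begin{proof}
Put $a(u)=\sum a_r(-u)^{-r}$ and $b(u)=\sum b_r(-u)^{-r}$. For $\ve=0$, the even part of \eqref{series} gives
$$(u+v)(u-v-1)[a(u),a(v)]=(u-v)\big(b(-v)b(-u)-b(u)b(v)\big).$$
The substitution $(u,v)\mapsto(-v,-u)$ negates both the right side and the scalar factor on the left. Hence $[a(u),a(v)]=[a(-v),a(-u)]$, that is, $[a_i,a_j]=-(-1)^{i+j}[a_i,a_j]$.
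\end{proof}

\section{Further results for $Q(n)$}\label{secfurther}

\subsection{Commuting generators}
Put $\Phi_i=(\frac12\ad a_2)^i(b_1)$ for $i\geq0$. Let $z_i=a_{i+1}$ for odd $i$, and $z_i=[\Phi_0,\Phi_i]$ for even $i$. By \eqref{image}, $\vartheta(b_1)=\sum_i\xi_i$ and $\vartheta(a_2)\in\sum_{i<j}\xi_i\xi_j+R$. So all $\vartheta(\Phi_i)$ lie in $V=R\xi_1\oplus\dots\oplus R\xi_n$.

\begin{theorem}\label{newgen}
The elements $z_i,\Phi_i$ with $0\leq i<n$ generate $W_\chi$. These $z_i$ commute and are algebraically independent. Each $[\Phi_i,\Phi_j]$ is central; it equals $(-1)^iz_{i+j}$ if $i+j$ is even, and $0$ otherwise.
\end{theorem}

\begin{proof}
Since $[V,V]\subset R$ and $\vartheta$ is injective, $[\Phi_i,\Phi_j]$ is central. Applying $\ad a_2$ to it gives $[\Phi_{i+1},\Phi_j]=-[\Phi_i,\Phi_{j+1}]$. Thus $[\Phi_i,\Phi_j]=(-1)^i[\Phi_0,\Phi_{i+j}]$, and by symmetry in $i,j$ this vanishes for odd $i+j$. The $z_i$ with even $i$ are central, and the others commute by Corollary \ref{commute}.

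On symbols, the commutator of $U(\fb)$ induces the Poisson bracket of $S(\fb)$. Hence $P([x,y])=[P(x),P(y)]$ whenever $P(x),P(y)\in\fb$ have a nonzero bracket. Now $[J_1,H_i]=2H_{i+1}$, and $[H_0,H_i]=2J_i$ for even $i$. So for $i<n$ we have $P(\Phi_i)=H_i$, while $P(z_i)$ is $J_i$ or $2J_i$. Lemma \ref{PBW} completes the proof.
\end{proof}

\subsection{The center of $W_\chi$}
Let $\Gamma_n\subset R$ be the ring of symmetric polynomials $f$ such that $f(t,-t,x_3,\dots,x_n)$ does not depend on $t$, with $\Gamma_1=R$. We use Sergeev's theorem \cite{S,S1} that the Harish-Chandra projection maps the center $Z(\g)$ of $U(Q(n))$ isomorphically onto $\Gamma_n$. In our notation this projection is $\vartheta\circ\pi$.

\begin{theorem}\label{center}
The map $\pi$ is an isomorphism of $Z(\g)$ onto the center of $W_\chi$.
\end{theorem}

\begin{proof}
Let $\A_n=\vartheta(W_\chi)$. Clearly $\pi(Z(\g))$ is central. By Theorem \ref{HC} and Sergeev's theorem, it suffices to show that every central $f\in\A_n$ lies in $\Gamma_n$.

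The element $\sum_\nu\sgn(\nu)\Phi_{\nu(0)}\cdots\Phi_{\nu(n-1)}$ is nonzero, since its symbol has lowest part $n!\,H_0\cdots H_{n-1}$. So its image under $\vartheta$ is nonzero. This image is an alternating $R$-multilinear expression in $\vartheta(\Phi_0),\dots,\vartheta(\Phi_{n-1})$, and $U(\h)$ is free over $R$. Hence these $n$ elements form a basis of $V$ over the fraction field of $R$. It follows that $[V,f]=0$, so $f\in R$.

It remains to prove that $\A_n\cap R\subset\Gamma_n$. First let $n=2$, and put $c=x_1+x_2$, $\eta=\xi_1\xi_2$, $\zeta=\eta-x_1x_2$. The even part of $U(\h)$ is $R\oplus R\eta$, with $\eta^2=-x_1x_2$. Formula \eqref{image} gives
$$\vartheta(a_1)=c,\qquad\vartheta(a_2)=c^2-c+\zeta,\qquad\vartheta(b_1b_2)=(\xi_1+\xi_2)(x_2\xi_1-x_1\xi_2)=-c\eta.$$
By Lemma \ref{PBW}, any $f\in\A_2\cap R$ has the form $g(c,\zeta)+g_1(c,\zeta)c\eta$ for polynomials $g,g_1$. Expanding in the basis $1,\eta$ shows that $f$ is a polynomial in $c$ and $x_1x_2$, so it is symmetric. The specializations $(x_1,x_2,\eta)=(t,-t,\pm t)$ give
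$$f(t,-t)=g(0,t^2-t)=g(0,t^2+t).$$
Thus $f(t,-t)$ is invariant under $t\mapsto t+1$, and so it is constant.

Now let $n>2$. In \eqref{image}, sum first over the consecutive factors with indices in $\{i,i+1\}$. This gives an expression of the form \eqref{image} for $Q(2)$, or its image under $\sigma$. Hence $\A_n\subset\A_2\otimes U(\h')$, where $\A_2$ is written in the variables with indices $i,i+1$, and $\h'$ is spanned by the other $x_j,\xi_j$. Expand $f\in\A_n\cap R$ in the other $x_j$. Its coefficients lie in $\A_2\cap\C[x_i,x_{i+1}]\subset\Gamma_2$. As this holds for every $i$, we conclude that $f\in\Gamma_n$.
\end{proof}

\end{document}
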